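\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\ko}{\kappa o}
\newcommand{\hyp}{\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)}

\title[Traces and intersection forms of spin four-manifolds]{Traces in Pin(2)-equivariant KO-theory and intersection forms of spin four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Lin's KO-theoretic inequalities for spin cobordisms between homology $3$-spheres. His invariants $\ko_k$ are obtained from the trace of $j\in\mathrm{Pin}(2)$ at a fixed point of the Seiberg--Witten Floer spectrum, and the inequalities then follow from Bott periodicity and the character of the half-spin representations. The calculation of the Pin(2)-equivariant KO-groups of spheres is not needed. The same method gives the sharper inequality in the split case and the values of $\ko_k$ on $\pm\Sigma(2,3,6n\pm1)$.
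\end{abstract}

\maketitle

\section{Introduction}

Which of the forms $p(-E_8)\oplus q\hyp$, with $p\ge0$ and $q>0$, belong to smooth spin $4$-manifolds? For closed manifolds, the $11/8$ conjecture predicts $q\ge 3p/2$. Furuta \cite{Furuta} proved $q\ge p+1$, and the additive constant was improved by Minami \cite{Minami}, Schmidt \cite{Schmidt}, Furuta--Kametani \cite{FK} and Hopkins--Lin--Shi--Xu \cite{HLSX}. For manifolds with boundary, equivariant complex K-theory gives the following result.

\begin{thm}[Manolescu \cite{Man14}; see also Furuta--Li \cite{FL}]
There is an integer invariant $\kappa$ of oriented homology $3$-spheres such that $\kappa(Y_0)+p-1\le\kappa(Y_1)+q$ whenever a smooth spin cobordism from $Y_0$ to $Y_1$ has intersection form $p(-E_8)\oplus q\hyp$.
\end{thm}

Lin \cite{Lin} found a counterpart in real K-theory, and our purpose is to simplify its proof. Define integers $\beta_k$, for $k\in\Z$, by
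\[
(\beta_0,\dots,\beta_7)=(0,1,2,3,3,4,4,4),\qquad \beta_{k+8}=\beta_k+4,
\]
and put $\beta_k^i=\beta_k-\beta_{k-i}$. These are Lin's constants: $\beta_k^i$ counts the integers in $(k-i,k]$ congruent to $1,2,3$ or $5$ modulo $8$. We write $\mu(Y)\in\{0,1\}$ for the Rokhlin invariant.

\begin{thm}[Lin {\cite[Theorems 1.6 and 1.9(a)]{Lin}}]\label{main}
There are invariants $\ko_k(Y)$, $k\in\Z/8$, of oriented homology $3$-spheres, all zero for $S^3$, for which the following hold.
\begin{itemize}
\item[(1)] $2\ko_k(Y)\in\mu(Y)+2\Z$.
\item[(2)] Let $W$ be a smooth spin cobordism from $Y_0$ to $Y_1$ whose intersection form is $p(-E_8)\oplus q\hyp$, $p,q\ge0$. Write $p=4l+m$ with $0\le m\le3$, and read off $(e,h)$ from the table
\[
\begin{array}{|c|c|c|c|c|}\hline
 & m=0&m=1&m=2&m=3\\\hline
\mu(Y_0)=0&(0,\,0)&(4,\,5/2)&(4,\,3)&(0,\,3/2)\\\hline
\mu(Y_0)=1&(0,\,0)&(0,\,1/2)&(4,\,3)&(4,\,7/2)\\\hline
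\end{array}
\]
Then, for every $k$,
\begin{equation}\label{ineq}
\ko_{k+e}(Y_0)+2l+h\le\ko_{k+q}(Y_1)+\beta_{k+q}^{q+e}.
\end{equation}
\end{itemize}
\end{thm}

The values $e=0$ and $e=4$ are the cases (i) and (ii) of Lin's statement. One unit can be gained if $Y_0$ is Floer $KO_G$-split (Definition \ref{splitdef}).

\begin{thm}[Lin {\cite[Theorem 1.11]{Lin}}]\label{split}
In Theorem \ref{main}(2), assume also that $q>0$ and that $Y_0$ is Floer $KO_G$-split. Then
\[
\ko_4(Y_0)+2l+h+1\le\ko_{4+e+q}(Y_1)+\beta_{4+e+q}^{q+e}.
\]
\end{thm}

The sphere $S^3$ is Floer $KO_G$-split, so deleting a ball gives the next statement. For $Y=S^3$ it is the bound of Minami and Schmidt.

\begin{cor}[Lin {\cite[Corollary 1.12]{Lin}}]
If a homology sphere $Y$ bounds a smooth spin $4$-manifold with intersection form $p(-E_8)\oplus q\hyp$, where $p=4l+m\ge0$ and $q>0$, then $2l+h<\ko_{4+e+q}(Y)+\beta_{4+e+q}^{q+e}$. Here $(e,h)$ is taken from the first row of the table.
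\end{cor}

Lin's proof restricts KO-classes of the Floer spectrum to the fixed sphere of $S^1\subset G=\mathrm{Pin}(2)$. The KO-group of this sphere depends on its dimension modulo $8$. He therefore starts from Schmidt's calculation \cite{Schmidt} of eight $RO(G)$-modules and their products. He defines a homomorphism from each module to $\Z$ by its values on generators, and checks that these are compatible with inclusions, suspensions and changes of trivialization.

We restrict instead to the fixed set of the whole group, which is always $S^0$, and take the trace of $j$. The resulting integers form a subgroup $2^\nu\Z$. The number $\nu$ is visibly monotone under maps, and one character formula describes how it changes under suspension. These two properties give \eqref{ineq}. The constants $\beta_k$ cancel out of the argument; they serve only to make $\ko_k(S^3)$ vanish. We use Manolescu's Floer spectrum and cobordism maps, as Lin does, together with standard facts about equivariant K-theory. No result of Schmidt and no lemma of Lin enters the proofs. We quote one proposition of \cite{Lin} in Remark \ref{same}, only to confirm that the invariants constructed here are the same as his.

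The ingredients have a history. Bryan \cite{Bryan} used characters in place of Adams operations to prove Furuta's theorem. Manolescu's $\kappa$ records traces of $j$ on an ideal of $R(G)$, and his comparison of different levels passes through the $G$-fixed set \cite[Section 3]{Man14}. Furuta and Kametani \cite{FK} worked with KO-theoretic Euler classes of spin representations, and Lin notes that one of his eight homomorphisms is the trace of $j$ \cite[Remark 5.3]{Lin}. What is added here is that this one trace can replace all eight, together with the short arguments this permits in Sections \ref{sec:split} and \ref{sec:ex}. We do not revisit Lin's proof of the Furuta--Kametani bound for closed manifolds.

Sections \ref{sec:KO} and \ref{sec:SW} collect what we need from KO-theory and from gauge theory. The invariants are constructed in Section \ref{sec:num}, and Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:split} treats the split case, and Section \ref{sec:ex} the Brieskorn spheres.

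\section{Equivariant KO-theory}\label{sec:KO}

Let $G=S^1\cup jS^1\subset Sp(1)$. We write $\R$ for the trivial representation, $D$ for the sign representation of $G/S^1$, and $H$ for $\HH$ with $G$ acting by left multiplication. For a representation $V$, let $S(V)$ be its unit sphere and $V^+$ its one-point compactification, based at $\infty$. Put $\Sigma^VX=V^+\wedge X$. See \cite{Segal} for the formal properties of equivariant K-theory.

\begin{fact}[Atiyah {\cite[Theorem 6.1]{Atiyah}}]\label{bott}
Let a compact Lie group $\Gamma$ act on $V=\R^{8n}$ through $\mathrm{Spin}(8n)$. There is a class $b_V\in\KO_\Gamma(V^+)$, multiplication by which is an isomorphism $\KO_\Gamma(X)\to\KO_\Gamma(\Sigma^VX)$ for every compact pointed $\Gamma$-space $X$. Its restriction to $0\in V$ is the difference $\Delta^+-\Delta^-$ of the real half-spin representations.
\end{fact}

\begin{fact}[see {\cite[Section VI.6]{BtD}}]\label{char}
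If an element of $\mathrm{Spin}(8n)$ rotates $4n$ orthogonal planes through the angles $\theta_1,\dots,\theta_{4n}$, its trace on $\Delta^+-\Delta^-$ is $\pm\prod_i2\sin(\theta_i/2)$.
\end{fact}

\begin{lem}\label{euler}
Let $V=cD+dH$ with $c,d\ge0$ and $c+4d\equiv0\pmod 8$. Then $V$ is spin, and the trace of $j$ on $b_V|_0$ is $\pm2^{c/2+d}$.
\end{lem}

\begin{proof}
The actions on $H$ and on $4D$ both factor through the left action of the simply connected group $Sp(1)$ on $\HH$. Since $4\mid c$, it follows that $V$ is spin. The element $j$ rotates $c/2$ planes through $\pi$ and $2d$ planes through $\pi/2$, so its trace is $\pm2^{c/2}(\sqrt2)^{2d}$.
\end{proof}

\section{Pin(2)-equivariant Seiberg--Witten Floer theory}\label{sec:SW}

A pointed finite $G$-CW complex $X$ is \emph{of type SWF at level $s$} if $X^{S^1}$ is $G$-homotopy equivalent to $(sD)^+$ and $G$ acts freely on $X\setminus X^{S^1}$. In particular $X^G\simeq S^0$.

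Consider triples $S=(X,a,b)$ with $X$ of type SWF at level $s$, $a\in\Z$ and $b\in\frac12\Z$. The \emph{level} of $S$ is $s-a$, and $S$ is \emph{integral} if $b\in\Z$. Formal suspension is defined by $\Sigma^{cD+dH}S=(X,a-c,b-d)$. When $a$ and $b$ are nonpositive integers, we regard $S$ as the space $\Sigma^{-aD-bH}X$.

\begin{defi}\label{order}
Write $S\le S'$ if there are $c,d$ such that $\Sigma^{cD+dH}S$ and $\Sigma^{cD+dH}S'$ are both spaces and, for some $r\ge0$, there is a pointed $G$-map
\[
\Sigma^{r\R}\Sigma^{cD+dH}S\longrightarrow\Sigma^{r\R}\Sigma^{cD+dH}S'
\]
that induces a homotopy equivalence of $G$-fixed sets. If the map can be chosen to be a $G$-homotopy equivalence, then $S$ and $S'$ are \emph{stably equivalent}.
\end{defi}

By suspending the map, we may increase $r,c,d$ by any nonnegative integers. Hence $\le$ is transitive and is preserved by formal suspensions. Stably equivalent triples satisfy both $S\le S'$ and $S'\le S$.

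\begin{thm}[Manolescu \cite{Man03,Man14,Man16}; see also \cite{Kh}]\label{swf}\leavevmode
\begin{itemize}
\item[(1)] An oriented homology $3$-sphere $Y$ determines, up to stable equivalence, a triple $S(Y)=(X,a,b)$ of level $0$ with $2b\equiv\mu(Y)\pmod2$. One has $S(S^3)=(S^0,0,0)$.
\item[(2)] If $W$ is a connected smooth spin cobordism from $Y_0$ to $Y_1$ with $b_1(W)=0$, then
\[
\Sigma^{-\frac{\sigma(W)}{16}H}S(Y_0)\le\Sigma^{b_2^+(W)D}S(Y_1).
\]
\end{itemize}
\end{thm}

We work with the integral triple $E(Y)=\Sigma^{\frac{\mu(Y)}2H}S(Y)$.

\section{Numerical invariants}\label{sec:num}

For $X$ of type SWF, consider the homomorphism
\[
\chi:\KO_G(X)\longrightarrow\KO_G(X^G)=RO(G)\xrightarrow{\ \operatorname{tr}(j)\ }\Z .
\]
The trace is an integer because $j^4=1$ and the representations are real. Let $I(X)\subset\Z$ be the image of $\chi$. For example, $I(S^0)=\Z$.

\begin{lem}\label{key}
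Let $X$ and $X'$ be of type SWF.
\begin{itemize}
\item[(1)] If a pointed $G$-map $f:\Sigma^{r\R}X\to\Sigma^{r\R}X'$ induces a homotopy equivalence of $G$-fixed sets, then $I(X')\subset I(X)$.
\item[(2)] If $c,d\ge0$ and $c+4d\equiv0\pmod8$, then $I(\Sigma^{cD+dH}X)=2^{c/2+d}I(X)$.
\item[(3)] $I(X)=2^{\nu(X)}\Z$ for some integer $\nu(X)\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suspend $f$ so that $8\mid r$. Given $x'\in\KO_G(X')$, Fact \ref{bott} provides $x\in\KO_G(X)$ with
\begin{equation}\label{pull}
b_{r\R}\,x=f^*(b_{r\R}\,x').
\end{equation}
On $G$-fixed sets, $f$ is a self-map of $S^r$ of degree $\pm1$, and so acts on $\KO_G(S^r)$ by $\pm1$. Thus $\chi(x)=\pm\chi(x')$.

(2) Put $V=cD+dH$. Then $(\Sigma^VX)^G=X^G$, and the classes on $\Sigma^VX$ are exactly the products $b_Vx$. By Lemma \ref{euler}, $\chi(b_Vx)=\pm2^{c/2+d}\chi(x)$.

(3) The complex $X$ is built from $X^{S^1}$ by attaching finitely many free cells. For large $M$, the map $X^{S^1}\simeq(sD)^+\subset(8MD)^+$ extends over these cells, because the target is $(8M-1)$-connected. By (1) and (2), $I(X)$ contains $I((8MD)^+)=2^{4M}\Z$.
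\end{proof}

For an integral triple $S$, set
\[
\nu(S)=\nu(\Sigma^{8MD+2NH}S)-4M-2N\qquad(M,N\gg0).
\]
By Lemma \ref{key}(2), this does not depend on $M$ and $N$. Applying Lemma \ref{key} after a large suspension gives, for integral triples and for all integers $c,d$,
\begin{align}
\nu(S)&\le\nu(S') &&\text{if } S\le S',\label{mono}\\
\nu(\Sigma^{cD+dH}S)&=\nu(S)+\tfrac c2+d &&\text{if } c+4d\equiv0\pmod 8.\label{per}
\end{align}

\begin{defi}\label{kodef}
For an oriented homology $3$-sphere $Y$ and $k\in\Z$, let
\[
\ko_k(Y)=\nu(\Sigma^{kD}E(Y))-\beta_k-\tfrac12\mu(Y).
\]
\end{defi}

This is an invariant of $Y$ by \eqref{mono}, and it depends only on $k$ modulo $8$ by \eqref{per}. The next lemma explains the term $\beta_k$. It amounts to the classical determination of the order of the tautological line bundle in $\KO(\R P^{k-1})$ \cite{Adams}, of which only the elementary range $k\le8$ is needed.

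\begin{lem}\label{sphere}
For all integers $a$ and $b$, we have $\nu(\Sigma^{aD+bH}S^0)=\beta_{a+4b}-b$.
\end{lem}

\begin{proof}
By \eqref{per}, it suffices to show that $\nu((kD)^+)=\beta_k$ for $1\le k\le8$. Let $u\in\{1,2,4,8\}$ be the least power of $2$ with $u\ge k$, so that $2u=2^{\beta_k}$. The cofibration $S(kD)_+\to S^0\to(kD)^+$ shows that $I((kD)^+)$ consists of the traces of $j$ on the kernel of $RO(G)\to KO_G(S(kD))$.

View $\R^k$ as a subspace of the normed division algebra of dimension $u$. The map $(v,w)\mapsto(v,vw)$ is a $G$-bundle isomorphism $S(kD)\times u\R\to S(kD)\times uD$. So the kernel contains $u(1-D)$, which has trace $2u$.

Conversely, let $\xi$ be in the kernel, and write its $S^1$-invariant part as $c'-cD$. Taking $S^1$-invariants in the fibres and dividing by $G/S^1$ gives $c'-cL=0$ in $KO(\R P^{k-1})$, where $L$ is the tautological line bundle. Ranks give $c'=c$. Stiefel--Whitney classes give $(1+w)^c=1$ in $\mathbb F_2[w]/(w^k)$, which forces $u\mid c$. Finally, $j$ exchanges the $S^1$-weight spaces of weights $n$ and $-n$, so the nonzero weights contribute nothing to its trace. The trace of $j$ on $\xi$ is therefore $2c\in2u\Z$.
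\end{proof}

\begin{rmk}\label{same}
For $X$ at level $s$, Lin defines $2^{\ko(X)}\Z$ as the image of $\KO_G(X)$ under restriction to $(sD)^+$ followed by a homomorphism $\varphi_s:\KO_G((sD)^+)\to\Z$. His $\varphi_0$ is the trace of $j$, and \cite[Proposition 5.8]{Lin}, applied to $S^0\subset(sD)^+$, says that $\chi=2^{\beta_s}\varphi_s$ on this sphere. Hence $\ko(X)=\nu(X)-\beta_s$. His invariant of $Y$ is
\[
\ko\bigl(\Sigma^{(8M+k)D+2NH}E(Y)\bigr)-2N-\tfrac12\mu(Y)\qquad(M,N\gg0),
\]
which therefore agrees with Definition \ref{kodef}.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Part (1) is clear from the definition, and $\ko_k(S^3)=0$ by Lemma \ref{sphere}.

For (2), connected sums of components and spin surgeries on loops make $W$ connected with $b_1(W)=0$, and leave its intersection form unchanged. We have $\sigma(W)=-8p$ and $b_2^+(W)=q$. Put $\mu_i=\mu(Y_i)$. Since $\mu_1\equiv\mu_0+p\pmod 2$, the number
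\[
n=\tfrac12(p+\mu_1-\mu_0)=2l+\bigl\lceil\tfrac12(m-\mu_0)\bigr\rceil
\]
is an integer. The table in the theorem says precisely that $e=0$ for even $n$, that $e=4$ for odd $n$, and that $2l+h=(p+e)/2$.

Suspending Theorem \ref{swf}(2) by $kD+\frac{\mu_1}2H$ gives
\begin{equation}\label{cob}
\Sigma^{kD+nH}E(Y_0)\le\Sigma^{(k+q)D}E(Y_1).
\end{equation}
Since $e+4n\equiv0\pmod8$, properties \eqref{per} and \eqref{mono} yield
\begin{equation}\label{chain}
\nu(\Sigma^{(k-e)D}E(Y_0))+\tfrac e2+n=\nu(\Sigma^{kD+nH}E(Y_0))\le\nu(\Sigma^{(k+q)D}E(Y_1)).
\end{equation}
In terms of Definition \ref{kodef}, this reads
\[
\ko_{k-e}(Y_0)+\tfrac12(p+e)\le\ko_{k+q}(Y_1)+\beta_{k+q}-\beta_{k-e}.
\]
As $k-e\equiv k+e\pmod 8$, this is \eqref{ineq}.\qed

\section{The $KO_G$-split condition}\label{sec:split}

\begin{defi}\label{splitdef}
A space $X$ of type SWF at level $s$ is \emph{$KO_G$-split} if there are a representation $V=sD+bH$ with $s+4b\equiv4\pmod8$ and a $G$-homotopy equivalence $X^{S^1}\simeq(sD)^+$ such that $\KO_G(X)$ and $\KO_G(V^+)$ have the same image in $\KO_G((sD)^+)$.

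A homology sphere $Y$ is \emph{Floer $KO_G$-split} if, for some representative of $E(Y)$, the space $\Sigma^{cD+dH}E(Y)$ is $KO_G$-split for all large integers $c,d$ with $c+4d\equiv4\pmod8$.
\end{defi}

This is the condition of \cite[Section 7]{Lin}. There the cases $s\equiv0$ and $s\equiv4\pmod8$ are called even and odd, and the image of $\KO_G(V^+)$ is written out in generators. Clearly $S^3$ is Floer $KO_G$-split.

As in Manolescu's treatment of the complex case \cite[Section 3]{Man14}, the gain comes from restricting the action to $S^1$. Here the restriction shows that a certain class extends over a larger sphere.

\begin{pro}\label{strict}
In Lemma \ref{key}(1), suppose that $X$ is $KO_G$-split and that the level of $X'$ exceeds that of $X$. Then $\nu(X)+1\le\nu(X')$.
\end{pro}

\begin{proof}
Let $V=sD+bH$ be as in Definition \ref{splitdef}, so that $\nu(X)=\nu(V^+)$. We first check that the restriction
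\begin{equation}\label{inj}
\KO_{S^1}(V^+)\longrightarrow\KO_{S^1}((sD)^+)
\end{equation}
is injective. Fact \ref{bott}, applied to $8\R$ and to the spin representation $V+4\R$, gives
\[
\KO_{S^1}(V^+)\cong\KO_{S^1}(S^4)\cong\KO(S^4)\oplus\bigoplus_{n\ge1}\widetilde K(S^4).
\]
This group is torsion-free, so complexification is injective on it. As a representation of $S^1$, the space $V$ is complex, and the complex version of \eqref{inj} is multiplication by the Euler class $(1-t)^{2b}$ on $R(S^1)=\Z[t^{\pm1}]$. That map is injective, and hence so is \eqref{inj}.

Now assume $8\mid r$, take $x'\in\KO_G(X')$, and define $x$ by \eqref{pull}. On $S^1$-fixed sets, $f$ maps a sphere to a sphere of larger dimension, and so is null-homotopic. Hence $x$ restricts to zero in $\KO_{S^1}(X^{S^1})$. Choose $y\in\KO_G(V^+)$ with the same restriction to $(sD)^+$ as $x$. By the injectivity of \eqref{inj}, $y$ vanishes in $\KO_{S^1}(V^+)$. The cofibration $(G/S^1)_+\wedge V^+\to V^+\to(V+D)^+$ gives an exact sequence
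\[
\KO_G((V+D)^+)\longrightarrow\KO_G(V^+)\longrightarrow\KO_{S^1}(V^+),
\]
so $y$ extends over $(V+D)^+$. Therefore $\chi(x')=\pm\chi(y)$ lies in $I((V+D)^+)$. By Lemma \ref{sphere} and $\beta_5=\beta_4+1$,
\[
\nu(X')\ge\nu((V+D)^+)=\nu(V^+)+1=\nu(X)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Take $k=4+e$ in Section \ref{sec:proof}, so that $k+4n\equiv4\pmod8$. After suspension by $8MD+2NH$ with $M,N\gg0$, the left side of \eqref{cob} is a $KO_G$-split space, and the level of the right side is larger by $q>0$. By Proposition \ref{strict}, we may add $1$ to the smaller side of \eqref{chain}, and hence of \eqref{ineq}.
\end{proof}

\section{Examples}\label{sec:ex}

We finish by recovering the table of \cite[Theorem 1.9(b)]{Lin}. Write elements of $H$ as $z+jw$ with $z,w\in\C$. The sphere $S(H)$ contains the free $G$-spaces $G=\{zw=0\}$ and $T=\{|z|=|w|\}$. Their unreduced suspensions $\tilde G$ and $\tilde T$, based at a cone point, are of type SWF at level $0$.

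We evaluate $\nu$ on them by comparison with representation spheres. The one nonobvious map below reflects the duality between $\tilde G$ and $\tilde T$ observed in \cite[Example 2.14]{Man16}. Comparison with spheres is also used by Hakamada \cite{Hak}, who has computed $\ko_k$ for all almost-rational plumbed homology spheres.

\begin{pro}\label{GT}
For $k=0,\dots,7$, the values of $\nu(\Sigma^{kD}\tilde G)$ are $1,2,3,3,3,4,4,4$, and those of $\nu(\Sigma^{kD}\tilde T)$ are $2,3,3,3,3,4,4,5$.
\end{pro}

\begin{proof}
Let $(Z,u)$ be $(G,1)$ or $(T,2)$. The functions $|z|^2-|w|^2$ and $2zw$ give $G$-maps $G\to S(D)$ and $T\to S(2D)$. Thus $S^0\le\tilde Z\le(uD)^+$. The inclusion $Z\subset S(H)$ gives $\tilde Z\le H^+$.

The open sets $S(H)\setminus T$ and $S(H)\setminus G$ cover $S(H)$ and retract equivariantly onto $G$ and $T$. An invariant partition of unity therefore gives a $G$-map from $S(H)$ to the join $G*T$, whose unreduced suspension is a map $H^+\to\tilde G\wedge\tilde T$. Composing with $\tilde T\to(2D)^+$ or $\tilde G\to D^+$, we obtain a map $H^+\to\Sigma^{(3-u)D}\tilde Z$ that is bijective on $G$-fixed sets. Now \eqref{mono} and Lemma \ref{sphere} give
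\[
\max(\beta_k,\ \beta_{k+u+1}-1)\le\nu(\Sigma^{kD}\tilde Z)\le\min(\beta_{k+u},\ \beta_{k+4}-1).
\]
For $0\le k\le7$, both bounds equal the stated value, except at $k=3-u$, where they are $2$ and $3$. In that case apply Proposition \ref{strict} to the last map. Since $H^+$ is $KO_G$-split, the value is at least $\nu(H^+)+1=3$.
\end{proof}

Orient $\Sigma(2,3,r)$ as the boundary of its negative definite plumbing. Manolescu \cite{Man14} determined $S(\pm\Sigma(2,3,r))$. Up to wedge summands on which $G$ acts freely away from the base point, the result is the triple in the second column below. Such summands do not affect $\nu$, because inclusion and collapse give inequalities in both directions. The remaining columns follow from Definition \ref{kodef}, \eqref{per}, Lemma \ref{sphere} and Proposition \ref{GT}.
\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|r|c|cccccccc|}\hline
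Y&S(Y)&\ko_0&\ko_1&\ko_2&\ko_3&\ko_4&\ko_5&\ko_6&\ko_7\\\hline
\Sigma(2,3,12n-1)&(\tilde G,0,0)&1&1&1&0&0&0&0&0\\
-\Sigma(2,3,12n-1)&(\tilde T,0,1)&0&0&-1&-1&0&0&0&0\\
\Sigma(2,3,12n-5)&(\tilde G,0,\frac12)&\frac12&\frac12&\frac12&-\frac12&-\frac12&-\frac12&-\frac12&-\frac12\\
-\Sigma(2,3,12n-5)&(\tilde T,0,\frac12)&\frac32&\frac32&\frac12&-\frac12&-\frac12&-\frac12&-\frac12&\frac12\\
\pm\Sigma(2,3,12n+1)&(S^0,0,0)&0&0&0&0&0&0&0&0\\
\Sigma(2,3,12n+5)&(S^0,0,-\frac12)&\frac32&\frac32&\frac12&-\frac12&-\frac12&-\frac12&\frac12&\frac32\\
-\Sigma(2,3,12n+5)&(S^0,0,\frac12)&-\frac12&-\frac12&-\frac12&-\frac12&-\frac12&-\frac12&-\frac12&-\frac12\\\hline
\end{array}
\]

\end{document}
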